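\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{notation}[thm]{Notation}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\co}{\operatorname{co}}
\newcommand{\pc}{\mathrm{prism}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title[The $2+1$ convex hull: a short proof]{A short proof that the $2+1$ convex hull of a finite set is a $2+1$ complex}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angulo and Garc\'ia-Guti\'errez proved that the $\R^2\oplus\R$-separately convex hull of a finite set $K\subset\R^3$ is a finite complex, which can be reached from inside by complexes and from outside by removing prisms.
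We give a short and elementary proof, which needs no approximating sequence and does not quote the locality theorem for rank one convex hulls.
It rests on one inclusion between horizontal cuts of the prism hull.
The same proof shows that the vertices of all the cuts lie over at most $3|K|$ points of the plane.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about \emph{$2+1$-convexity}, that is, separate convexity in $\R^2\oplus\R$.
A function $f:\R^2\times\R\to\R$ is \textbf{$2+1$-convex} if it is convex along every horizontal line (parallel to $\R^2\times\{0\}$) and along every vertical line.
The \textbf{$2+1$-convex hull} $K^{rc}$ of a compact set $K$ is the common zero set of the nonnegative $2+1$-convex functions that vanish on $K$.
The notion is a special case of rank one convexity. It goes back to Kirchheim, M\"uller and \v{S}ver\'ak \cite{KMS}.

Hulls of finite sets are understood for only a few cones of directions.
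Matou\v{s}ek and Plech\'a\v{c} \cite{MP} treated ordinary separate convexity, where the hull is a union of cells of the grid spanned by $K$, and Fran\v{e}k and Matou\v{s}ek \cite{FM} treated finitely many directions in the plane.
More recently, semialgebraicity was proved for rank one convex hulls of triangular $2\times2$ matrices \cite{MR}, and for a class of lamination hulls \cite{BKMN}.
None of these results covers $2+1$-convexity.
Here the grid spanned by $K$ is not enough: the six point example in \cite[6.26]{KMS} already needs a vertex that does not lie over the projection of $K$.
So it is not clear in advance that finitely many vertices suffice.

Angulo and Garc\'ia-Guti\'errez \cite{AG} showed that they do.
They defined an inner approximation $K^{cc}$ by means of complexes and an outer approximation $K^{\pc}$ by means of prisms (Definitions \ref{def:cc} and \ref{def:prismhull} below), and proved the following.

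\begin{thm}[{\cite[Theorem 1.1]{AG}}]\label{thm:main}
Every finite set $K\subset\R^3$ satisfies
\[
K^{cc}=K^{rc}=K^{\pc},
\]
and this set is a $2+1$-complex.
\end{thm}

The proof in \cite{AG}, which is the only one we know of, follows an algorithm.
A reduction operator generates a sequence of polyhedral sets.
Each reduction is realized by removing a possibly infinite family of prisms, and the removals are justified by Kirchheim's locality theorem \cite[Theorem 4.7]{Ki}.
A second construction of prisms, transferred from the limit back to the sequence, locates the extremal points of the limit.
An induction on the height then shows that the limit is a finite complex.

We work with $P=K^{\pc}$ itself.
Write $P^t$ and $K^t$ for the horizontal cuts at height $t$.
One large prism shows that
\begin{equation}\label{eq:key}
P^t\subset\co(P^s\cup K^t)
\end{equation}
whenever no point of $K$ has height strictly between $s$ and $t$.
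Both the layered shape of $P$ and the position of its extremal points can be read from \eqref{eq:key}, so the operator, the sequence and the limit are not needed.
For finiteness, we charge each new vertex directly to a point of $K$, and no point is charged more than twice.

This count also gives a linear bound, where the method of \cite{AG} gives an exponential one (see the remark that closes Section 5 there).

\begin{thm}\label{thm:bound}
For every finite set $K\subset\R^3$ there is a set $F\subset\R^2$ with at most $3|K|$ points that contains the vertices of every horizontal cut of $K^{rc}$.
\end{thm}

Section \ref{sec:complexes} deals with complexes, and Section \ref{sec:prisms} with prisms and the inclusion \eqref{eq:key}.
Section \ref{sec:count} counts the vertices and proves both theorems.
Section \ref{sec:conclusions} contains some final comments.
Apart from elementary facts on plane convex sets, the only result we quote is that a real function on $\R^3$ which is convex in each variable is continuous \cite[Theorem 2.31]{Da}.
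In particular, $2+1$-convex functions are continuous.

\section{$2+1$ complexes}\label{sec:complexes}

From now on $K\subset\R^3$ is finite and nonempty.
The definitions in this section and the next are those of \cite{AG}.

\begin{defn}\label{def:complex}
A \textbf{$2+1$-complex} is a compact set that is the union of a finite list of elements, such that the relative boundary of each element is a union of elements of lower dimension from the list.
The elements allowed are points, open subsets of $\R^3$, and the following relatively open sets: horizontal segments, vertical segments, horizontal triangles, and rectangles with two horizontal and two vertical sides.
The sides of each triangle or rectangle must themselves be in the list.
\end{defn}

\begin{defn}\label{def:cc}
A point of $M\subset\R^3$ is \textbf{extremal} if it lies on no open horizontal or vertical segment contained in $M$.
The hull $K^{cc}$ is the union of the $2+1$-complexes all of whose extremal points are in $K$.
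\end{defn}

The first inclusion is a known principle of Krein--Milman type (compare \cite{MP} and \cite[Lemma 2.6]{AG}).

\begin{lem}\label{lem:inner}
$K^{cc}\subset K^{rc}$.
\end{lem}

\begin{proof}
Let $M\neq\emptyset$ be compact with all its extremal points in $K$, and let $f\geq0$ be $2+1$-convex and zero on $K$.
For $\varepsilon>0$, the continuous function $f(p)+\varepsilon|p|^2$ is strictly convex along horizontal and vertical lines, so its maximum over $M$ is attained at an extremal point.
Hence $f\leq\varepsilon\max_{p\in K}|p|^2$ on $M$.
Letting $\varepsilon\to0$ gives $f=0$ on $M$.
\end{proof}

\section{$2+1$ prisms and horizontal cuts}\label{sec:prisms}

\begin{notation}
For $(x,z)\in\R^2\times\R$ we put $\pi(x,z)=x$ and $\sigma(x,z)=z$.
The \textbf{cut} of $M\subset\R^3$ at height $t$ is $M^t=\{x\in\R^2:(x,t)\in M\}$.
We write $\co$ for the ordinary convex hull, and $C(K)=\co\pi(K)\times\co\sigma(K)$.
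\end{notation}

\begin{defn}\label{def:prism}
Let $T\subset\R^2$ be an open triangle and $I$ a bounded open interval.
The boundary of $B=T\times I$ consists of three closed vertical faces and two closed horizontal faces.
We call $B$ a \textbf{prism for $(M,K)$} if $B\cap K=\emptyset$ and $M\cap\partial B$ lies in the union of one vertical face and one horizontal face.
\end{defn}

\begin{defn}\label{def:prismhull}
Let $\F$ be the family of sets obtained from $C(K)$ by finitely many steps $M\mapsto M\setminus B$, where $B$ is a prism for $(M,K)$.
The \textbf{prism hull} of $K$ is
\[
P=K^{\pc}=\bigcap_{M\in\F}M.
\]
\end{defn}

(In \cite{AG} each step also requires $M\supset K^{rc}$. This is automatic, by Lemma \ref{lem:outer}.)

The members of $\F$ are compact and contain $K$, so the same holds for $P$.
A prism for a set is also a prism for its subsets.
Thus two sequences of steps can be performed one after the other, and $\F$ is closed under finite intersections.
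Consequently,
\begin{equation}\label{eq:compact}
\text{a compact set that misses $P$ misses some $M\in\F$.}
\end{equation}

The next proof glues two functions by taking their maximum.
This is the standard device behind locality theorems such as \cite[Theorem 4.7]{Ki}.
For a prism, the function to be glued in is explicit: it is the product underlying the ``shovels'' of \cite[Section 3]{AG}.

\begin{lem}\label{lem:outer}
$P^{rc}=P$. In particular, $K^{rc}\subset P$.
\end{lem}

\begin{proof}
We show by induction on the number of steps that $P^{rc}\subset M$ for all $M\in\F$.
This holds for $M=C(K)$, since the distance to $C(K)$ is convex and vanishes on $P$.
Assume it for $M\in\F$, let $B=T\times I$ be a prism for $(M,K)$, and let $p\in B$.
We must show that $p\notin P^{rc}$.

Choose affine functions $l(x)$ and $m(z)$ that are positive on $B$ and vanish, respectively, on the vertical and on the horizontal face in Definition \ref{def:prism}.
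The function
\[
g(x,z)=l(x)\,m(z)-\varepsilon
\]
is affine along horizontal and vertical lines. Fix $\varepsilon>0$ so small that $g(p)>0$.

The compact set $Q=\partial B\cap\{g\geq0\}$ misses $M$, hence it misses $P^{rc}$.
So at each point of $Q$ some nonnegative $2+1$-convex function that vanishes on $P$ is positive.
By compactness, a large multiple $f$ of a finite sum of these functions satisfies $f>g$ on $Q$, and therefore on all of $\partial B$.
Put
\[
\tilde f=\max\{f,g\}\ \text{ on }B,\qquad \tilde f=f\ \text{ outside }B.
\]
Then $\tilde f=f$ near $\partial B$.
Convexity along a line is a local property, so $\tilde f$ is $2+1$-convex.
It is nonnegative, it vanishes on $P\subset M\setminus B$, and $\tilde f(p)>0$.
\end{proof}

Since $P=P^{rc}$, any horizontal or vertical segment with endpoints in $P$ lies in $P$. That is,
\begin{equation}\label{eq:convex}
\text{every cut $P^t$ is convex,}\quad\text{and}\quad P^r\cap P^t\subset P^s\ \text{ for }r<s<t.
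\end{equation}

We now prove \eqref{eq:key}.
As in \cite[Section 5]{AG}, the prism is built on a separating line.

\begin{lem}\label{lem:key}
If $s\neq t$ and no element of $\sigma(K)$ lies strictly between $s$ and $t$, then $P^t\subset\co(P^s\cup K^t)$.
\end{lem}

\begin{proof}
By symmetry, assume $s<t$.
Let $x\notin\co(P^s\cup K^t)$.
This convex set is compact, so there is a nonconstant affine function $l$ with $l(x)>0$ and $l<0$ on $P^s\cup K^t$.
Take an open triangle $T\subset\{l>0\}$ with one side on $\{l=0\}$, so large that $x\in T$ and its other two closed sides miss $\co\pi(K)$.
Take $t'>t$ with $\sigma(K)\cap(t,t')=\emptyset$, and let $B=T\times(s,t')$.

Then $B$ misses $K$, and two of its vertical faces miss $C(K)$.
Its bottom face $\overline T\times\{s\}$ misses $P$, so by \eqref{eq:compact} it misses some $M\in\F$.
Hence $B$ is a prism for $(M,K)$, and $P\subset M\setminus B$.
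As $(x,t)\in B$, we get $x\notin P^t$.
\end{proof}

\section{Counting the vertices}\label{sec:count}

Let $D\subset\R^2$ be compact and convex, but not necessarily a polygon.
A \textbf{vertex} of $D$ is an extreme point in the ordinary sense.
An \textbf{edge} is a nondegenerate segment that is the intersection of $D$ with a supporting line; thus a segment is its own edge.
Recall that $D$ is the convex hull of its vertices, that the endpoints of an edge are vertices, and that each vertex lies on at most two edges.

Fix heights $h_0<\dots<h_n$ with $\sigma(K)\subset\{h_1,\dots,h_{n-1}\}$, and write $P_j=P^{h_j}$ and $K_j=K^{h_j}$.
The cuts $P^t$ with $t\leq h_0$ or $t\geq h_n$ are empty.

\begin{lem}\label{lem:layers}
\leavevmode
\begin{enumerate}
\item[(a)] If $h_j<t<h_{j+1}$, then $P^t=P_j\cap P_{j+1}$.
\item[(b)] A vertex of $P_j$ that is not in $K_j$ belongs to $P_{j-1}\cap P_{j+1}$.
\end{enumerate}
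\end{lem}

\begin{proof}
(a) Here $K^t=\emptyset$, so Lemma \ref{lem:key} with $s=h_j$ and with $s=h_{j+1}$ gives $P^t\subset P_j\cap P_{j+1}$.
The reverse inclusion is in \eqref{eq:convex}.

(b) Apply Lemma \ref{lem:key} with $t=h_j$ and with $s$ strictly between $h_j$ and $h_{j\pm1}$.
By (a), for both signs,
\[
P_j\subset\co\bigl((P_j\cap P_{j\pm1})\cup K_j\bigr)\subset P_j.
\]
The claim follows, because a vertex of the convex hull of a set belongs to that set.
\end{proof}

In the next proof, the observation that $x$ is not interior to $P_a$ comes from the proof of \cite[Theorem 5.13]{AG}.
The new step is to follow the edge through $x$ to a point of $K$, which replaces the induction on the height.

\begin{lem}\label{lem:count}
At most $2|K|$ points of $\R^2\setminus\pi(K)$ are vertices of some $P_j$.
\end{lem}

\begin{proof}
Let $x$ be such a point, and let $a+1,\dots,b-1$ be a maximal nonempty run of consecutive indices $j$ for which $x$ is a vertex of $P_j$.
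By Lemma \ref{lem:layers}(b), $x$ belongs to $P_a$ and to $P_b$, and by maximality it is a vertex of neither.
In particular, $P_b$ contains an open segment through $x$.
If $x$ were an interior point of $P_a$, a shorter open segment through $x$ would lie in $P_a\cap P_b\subset P_{a+1}$, which is impossible.
So $P_a$ has a supporting line at $x$.
Since $x$ is not a vertex of $P_a$, this line meets $P_a$ in an edge $[u,v]$ with $x\in(u,v)$.

As $x$ is a vertex of the convex set $P_{a+1}$, at least one of $[u,x)$ and $(x,v]$ misses $P_{a+1}$; say $[u,x)$ does.
Then $u$ is a vertex of $P_a$ outside $P_{a+1}$, so $(u,h_a)\in K$ by Lemma \ref{lem:layers}(b).

Thus $x$ is determined by a point $(u,h_a)$ of $K$ and an edge of $P_a$ at $u$: it is the first point of $P_{a+1}$ on that edge, starting from $u$.
There are at most $2|K|$ such choices.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
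By Lemma \ref{lem:count}, each $P_j$ is a convex polygon, possibly degenerate or empty.
Take a finite triangulation of a large square in which every $P_j$ is a union of cells.
By Lemma \ref{lem:layers}(a), $P$ is a union of products of relatively open cells with points $\{h_j\}$ or intervals $(h_j,h_{j+1})$.
Since $P$ is closed, the list of all such products contained in $P$ satisfies Definition \ref{def:complex}.
So $P$ is a $2+1$-complex.

Let $(x,t)$ be an extremal point of $P$.
By Lemma \ref{lem:layers}(a), $t=h_j$ for some $j$, and $x\notin P_{j-1}\cap P_{j+1}$.
Since $x$ is a vertex of $P_j$, Lemma \ref{lem:layers}(b) gives $(x,t)\in K$.
Hence $P\subset K^{cc}$, and with Lemmas \ref{lem:inner} and \ref{lem:outer},
\[
P\subset K^{cc}\subset K^{rc}\subset P.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:bound}]
By Lemma \ref{lem:key}, applied in both directions, $P^t$ is constant on each component of $\R\setminus\sigma(K)$.
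So the heights $h_j$ can be chosen in such a way that every cut of $P=K^{rc}$ is one of the $P_j$.
Let $F$ consist of $\pi(K)$ and the points counted in Lemma \ref{lem:count}.
\end{proof}

\section{Conclusions}\label{sec:conclusions}

\subsection{On scaffoldings}
Add to $K$ the lowest and the highest point of $K^{rc}$ over each point of $F$.
The resulting set has at most $7|K|$ points, and its hull is still $K^{rc}$.
It generates $K^{rc}$ in three rounds of adding horizontal and vertical segments: the first round produces the vertices of every cut, the second their edges, and the third the whole cuts.
In the language of \cite{AG}, it is a \emph{scaffolding} of order $3$ and of linear size.

If taking convex hulls in horizontal planes is counted as a single round, the order is $2$, which is the value stated in \cite[Theorem 1.3]{AG}.
With segments alone, three rounds are needed whenever $K^{rc}$ has interior points, because two rounds applied to a finite set stay within finitely many planes.

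\subsection{Computation and generalizations}
Unlike the proof in \cite{AG}, the argument above does not supply an approximation algorithm.
It shows that $K^{rc}$ can be described by linearly many points, but it does not decide whether these can be found in polynomial time.

Lemmas \ref{lem:inner}, \ref{lem:outer}, \ref{lem:key} and \ref{lem:layers} make no essential use of the dimension of the horizontal factor.
Lemma \ref{lem:count} does: in the plane, a boundary point that is not a vertex lies on an edge, and at most two edges meet at a vertex.
We do not know whether the horizontal cuts of the $\R^d\oplus\R$-separately convex hull of a finite set are polytopes for $d\geq3$.

\end{document}
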